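# Single-succedent calculi and constructive modal semantics: a general coincidence theorem and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalmonte showed, for fourteen classical modal logics, that two constructions give the same constructive logic: restricting a sequent calculus to single succedents, and building heredity into the modal truth clauses. We prove this for every monotone non-iterative logic and every cut-free shallow calculus for it, and show that the hypotheses are needed. We then axiomatize the semantic counterpart of every classical modal logic by single-succedent rules. Finally, we determine which of the fifteen logics of the modal cube have finitely axiomatizable counterparts: exactly K, KD, KT, KB, KDB and KTB. The counterparts of the other nine, including S4 and S5, have no axiomatization in finitely many variables.

## 1. Known results and what is new

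Wijesekera [14] introduced the constructive modal logic now called WK. Its calculus is the single-succedent restriction of a calculus for K. Its models are Kripke models with an additional preorder, and a modal formula holds at a world when its classical truth condition holds at all larger worlds.

Dalmonte [4] proved that these two constructions agree for fourteen logics, namely the extensions of the monotone logic M by the axioms N, C, P, D and T. He asked how far the approach extends, mentioning axiom 4, S5 and E.

Later work varies the constructive base but keeps the same classical logics. Dalmonte [5] treats minimal and CK-style counterparts, and observes that the logics of [4] are the Gödel fragments of the fusions S4 ⊕ L. Dalmonte and de Groot [6] treat the corresponding fourteen extensions of the intuitionistic monotone logic IM.

There are also general syntactic criteria for cut elimination over an intuitionistic base [10], and finitely axiomatized constructive versions of S4 and of the whole cube [1, 2, 3]. The semantics of constructive S4 imposes a confluence condition linking the two relations, which is absent from Wijesekera's and Dalmonte's construction. See [12] for a recent survey.

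To my knowledge, the following results are new.

- **Theorem A** replaces the fourteen logics by all monotone non-iterative logics, with any set of unary modalities. This includes coalition, graded and probabilistic modal logic. It applies to every cut-free shallow calculus, with no further condition on the rules. It also has a converse.
- **Theorem B** axiomatizes the counterpart of an arbitrary classical modal logic, which may be iterative, non-monotone or incomplete.
- **Theorem C** settles finite axiomatizability for the modal cube. Its negative part covers every normal logic between K4 ∩ K5 and S5.

## 2. Definitions and statements

### Classical logics

Formulas are built from variables using $\bot,\wedge,\vee,\to$ and unary operators $\heartsuit$ from a fixed set $\Lambda$. A *classical logic* is a set $L$ of formulas with $\bot\notin L$ that contains the tautologies and is closed under modus ponens, substitution and replacement (from $A\leftrightarrow B$ infer $\heartsuit A\leftrightarrow\heartsuit B$). Its modal-free members are exactly the modal-free tautologies. We call $L$

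- *monotone* if it contains $\heartsuit(p\wedge q)\to\heartsuit p$ for every $\heartsuit$;
- *non-iterative* if it is generated by formulas of modal depth at most 1;
- *dual* if $\Lambda=\{\Box,\Diamond\}$ and it contains $\Diamond p\leftrightarrow\neg\Box\neg p$.

Normal logics are regarded as dual logics.

### Constructive semantics

An *$L$-algebra* is a Boolean algebra with operations $m_\heartsuit$ that validates $L$. We write $|A|$ for the classical value of $A$ under an assignment.

A *constructive $L$-structure* is an $L$-algebra with an interior operator $I$ and an assignment of open elements (fixed points of $I$) to the variables. The constructive value $[A]$ treats variables, $\bot$, $\wedge$ and $\vee$ as usual, and
$$[A\to B]=I(\neg[A]\vee[B]),\qquad [\heartsuit A]=I\,m_\heartsuit[A].$$
Every $[A]$ is open. For open $g$,
$$g\le a\iff g\le Ia.\tag{1}$$
The *counterpart* $\mathsf W(L)$ is the set of formulas with value 1 in all constructive $L$-structures. This is the Gödel fragment of S4 ⊕ L, as in [5]. Taking $I$ to be the identity shows $\mathsf W(L)\subseteq L$.

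An *$L$-frame* is a nonempty set $W$ with families $N_\heartsuit(w)\subseteq\mathcal P(W)$ such that $\mathcal P(W)$, with $m_\heartsuit X=\{w:X\in N_\heartsuit(w)\}$, is an $L$-algebra. A *constructive $L$-model* is a structure on an $L$-frame in which $IX=\{w:\forall v\ge w\ (v\in X)\}$ for some preorder $\le$. Thus
$$w\in[\heartsuit A]\iff [A]\in N_\heartsuit(v)\text{ for all }v\ge w.$$
For the fourteen logics these are the models of [4], once the neighbourhood families there are closed under supersets, which does not affect truth.

Suppose $L$ is normal and Kripke complete. The fusion of two consistent Kripke-complete normal logics is Kripke complete [8]. Hence $\mathsf W(L)$ is the logic of Wijesekera's models $(W,\le,R,V)$ in which $(W,R)$ validates $L$. For example, $\mathsf W(\mathrm{S5})$ is the logic of the models where $R$ is an equivalence relation.

The *quasi-positive* formulas are given by
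$$G::=p\mid\bot\mid\top\mid G\wedge G\mid G\vee G\mid p\to G\mid\heartsuit G.$$
For monotone $L$, induction on $G$ gives, in every constructive $L$-structure,
$$[G]\le|G|.\tag{2}$$

### Calculi

A sequent $\Gamma\Rightarrow\Delta$ is a pair of finite sets of formulas, identified with $\bigwedge\Gamma\to\bigvee\Delta$. It is an axiom if $\bot\in\Gamma$ or $\Gamma\cap\Delta\ne\emptyset$. The propositional rules infer $\Gamma\Rightarrow\Delta$ from the following premises.

| Principal formula | if it is in $\Gamma$ | if it is in $\Delta$ |
|---|---|---|
| $A\wedge B$ | $\Gamma,A,B\Rightarrow\Delta$ | $\Gamma\Rightarrow A,\Delta$ and $\Gamma\Rightarrow B,\Delta$ |
| $A\vee B$ | $\Gamma,A\Rightarrow\Delta$ and $\Gamma,B\Rightarrow\Delta$ | $\Gamma\Rightarrow A,B,\Delta$ |
| $A\to B$ | $\Gamma\Rightarrow A,\Delta$ and $\Gamma,B\Rightarrow\Delta$ | $\Gamma,A\Rightarrow B,\Delta$ |

Our format for modal rules is essentially that of Lellmann and Pattinson [9]. A *shallow rule* is a quadruple $(\mathcal G,\mathcal C,\Sigma,\Theta)$. Here $\Sigma$ and $\Theta$ are finite sets of formulas $\heartsuit p$. The sets $\mathcal G$ and $\mathcal C$ consist of sequents $P\Rightarrow Q$ whose members are variables occurring in $\Sigma\cup\Theta$. For any substitution $\sigma$ and any $\Gamma\supseteq\Sigma\sigma$ and $\Delta\supseteq\Theta\sigma$, the rule infers $\Gamma\Rightarrow\Delta$ from

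- the *global premises* $P\sigma\Rightarrow Q\sigma$, for $(P\Rightarrow Q)\in\mathcal G$, and
- the *contextual premises* $\Gamma,P\sigma\Rightarrow Q\sigma,\Delta$, for $(P\Rightarrow Q)\in\mathcal C$.

All the classical modal rules of [4] are shallow rules or families of them. The T-rules have one contextual premise, and the others have one global premise.

A rule is *sound for $L$* if its instances preserve membership in $L$. A *shallow calculus* $S$ consists of the axioms, the propositional rules and any set of shallow rules. It has no cut rule. It is a *calculus for $L$* if it derives exactly the sequents in $L$. In that case its rules are sound for $L$.

The *single-succedent restriction* $S^1$ is obtained as follows. Keep the axioms and inferences whose conclusion has at most one formula in the succedent. In each premise, retain at most one succedent formula, with every choice allowed. This produces the usual intuitionistic propositional rules. On the calculi of [4] it produces Dalmonte's constructive calculi, up to admissible structural rules. Left weakening is admissible in $S^1$, by induction on derivations.

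### Results

**Theorem A.**

(a) *Every monotone non-iterative logic $L$ has a shallow calculus.*

(b) *Let $S$ be any shallow calculus for such an $L$. For a sequent with at most one succedent formula and $n$ subformulas, the following are equivalent:*

1. *it is derivable in $S^1$;*
2. *it belongs to $\mathsf W(L)$;*
3. *it holds in all constructive $L$-models;*
4. *it holds in all constructive $L$-models with at most $(n+1)2^n$ worlds.*

*In particular, cut is admissible in $S^1$, and the logic of $S^1$ depends only on $L$.*

(c) *Conversely, let $L$ be monotone and dual, and let $S$ be a shallow calculus whose rules are sound for $L$. If $S^1$ derives $\Rightarrow A$ for all $A\in\mathsf W(L)$, then $L$ is non-iterative.*

A *head* is a formula $\heartsuit p$ or a possibly empty disjunction of variables. A *basic formula* has the form $\bigwedge P\to h$, with $P$ a finite set of variables and $h$ a head. A *basic $L$-rule* has finitely many basic premises and a basic conclusion, and preserves the classical value 1 in all $L$-algebras. Axioms and rules are always used as schemes.

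**Theorem B.**

(a) *For every classical logic $L$, the logic $\mathsf W(L)$ is axiomatized by intuitionistic propositional logic, modus ponens and the basic $L$-rules.*

(b) *For normal $L$, it is axiomatized by intuitionistic propositional logic, modus ponens, necessitation and the formulas $G\to h\in L$ with $G$ quasi-positive and $h$ a head.*

Recall that WK extends intuitionistic logic by necessitation, $\neg\Diamond\bot$, and $\Box(p\to q)\wedge\heartsuit p\to\heartsuit q$ for $\heartsuit\in\{\Box,\Diamond\}$.

**Theorem C.**

(a) *Let $L$ be normal with $\mathrm{K4}\cap\mathrm{K5}\subseteq L\subseteq\mathrm{S5}$. Then $\mathsf W(L)$ cannot be axiomatized by axioms and rules in a bounded number of variables. Here we allow any rules that preserve the value 1 in each constructive $L$-structure, such as modus ponens, necessitation and monotonicity.*

(b) *$\mathsf W(\mathrm{KB})$ is WK extended by*
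$$\Diamond\Box p\to p,\qquad \heartsuit(q\vee\Box p)\wedge(p\to\heartsuit q)\to\heartsuit q\quad(\heartsuit\in\{\Box,\Diamond\}).$$
*Adding $\Diamond\top$ gives $\mathsf W(\mathrm{KDB})$. Adding $\Box p\to p$ and $p\to\Diamond p$ gives $\mathsf W(\mathrm{KTB})$.*

The counterparts of K, KD and KT are finitely axiomatized in [4]. Part (a) covers K4, KD4, S4, K5, KD5, K45, KD45, KB5 and S5. So **a logic of the modal cube has a finitely axiomatizable counterpart if and only if it is contained in KTB.**

## 3. Proof of Theorem A

### 3.1 Soundness

**Lemma 1.** *Let $(\mathcal G,\mathcal C,\Sigma,\Theta)$ be sound for $L$, and put $\rho=\bigwedge\mathcal C\wedge\bigwedge\Sigma\to\bigvee\Theta$. In every $L$-algebra, $|\bigwedge\mathcal G|=1$ implies $|\rho|=1$.*

*Proof.* Put $\gamma=\bigwedge\mathcal G$. If $\gamma$ is unsatisfiable, then $|\gamma|=1$ makes the algebra trivial. Otherwise fix a truth assignment $b$ satisfying $\gamma$. We use Löwenheim's substitution: $\lambda p=\gamma\to p$ if $b(p)=1$, and $\lambda p=\gamma\wedge p$ otherwise. Then $\gamma\lambda$ is a tautology.

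Consider the $\lambda$-instance of the rule with $\Gamma=\Sigma\lambda\cup\{(\bigwedge\mathcal C)\lambda\}$ and $\Delta=\Theta\lambda$. All its premises are tautologies, so $\rho\lambda\in L$. If $|\gamma|=1$, then $|\lambda p|=|p|$ for all $p$, and so $|\rho|=|\rho\lambda|=1$. ∎

We prove 1 ⇒ 2 in (b). Fix a constructive $L$-structure. A sequent $\Gamma\Rightarrow\Delta$ holds in it exactly when $g\le d$, where $g=[\bigwedge\Gamma]$ and $d=[\bigvee\Delta]$. Deleting succedent formulas strengthens a premise. It therefore suffices to check the inferences of $S$ whose conclusion has at most one succedent formula.

The axioms and the rules for $\wedge$ and $\vee$ are immediate. The left rule for $\to$ uses $[A\to B]\le\neg[A]\vee[B]$. In the right rule we have $d=I(\neg[A]\vee[B])$. The premise gives $g\le\neg[A]\vee[B]$, so $g\le d$ by (1).

For a shallow rule, apply Lemma 1 to the assignment $p\mapsto[\sigma p]$. The global premises give $|\bigwedge\mathcal G|=1$. The contextual premises give $g\wedge\neg d\le|\bigwedge\mathcal C|$. Also $g\le|\bigwedge\Sigma|$, because $Ia\le a$. Hence
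$$g\wedge\neg d\le\Big|\bigvee\Theta\Big|.$$
If $\Theta$ is empty, then $g\le d$. Otherwise $\Delta=\Theta\sigma=\{\heartsuit C\}$, so the right side is $a=m_\heartsuit[C]$, and $d=Ia\le a$. Then $g\le a$, and $g\le d$ by (1).

The implications 2 ⇒ 3 ⇒ 4 are trivial.

### 3.2 Finite frames

Given a finite nonempty set $W$, choose satisfiable modal-free formulas $e_v$ $(v\in W)$ such that each truth assignment satisfies exactly one of them. For $X\subseteq W$, put $e(X)=\bigvee_{v\in X}e_v$.

**Lemma 2.** *Let $L$ be non-iterative. For each $w\in W$, let $\Phi_w$ be a maximal $L$-consistent set containing $e_w$. Then $N_\heartsuit(w)=\{X:\heartsuit e(X)\in\Phi_w\}$ defines an $L$-frame.*

*Proof.* Given a valuation in $\mathcal P(W)$, put $\sigma p=e(|p|)$. For modal-free $B$, the formula $B\sigma$ is tautologically equivalent to $e(|B|)$. Moreover, $e(X)\in\Phi_w$ if and only if $w\in X$. Using replacement, a formula $B$ of depth at most 1 is therefore true at $w$ if and only if $B\sigma\in\Phi_w$. So the frame validates the generators of $L$, and hence $L$. ∎

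### 3.3 Completeness of the restriction

We prove 4 ⇒ 1. The argument combines Schütte-style partial valuations with an idea from coalgebraic proof theory [11]: cut-free completeness can be analysed one modal inference at a time.

Write $\vdash$ for derivability in $S^1$. Fix an underivable sequent with at most one succedent formula, and let $F$ be its set of $n$ subformulas. A *world* is a pair $w=(\Gamma_w,\Delta_w)$ of subsets of $F$ such that

- $\Delta_w$ has at most one element;
- $\nvdash\Gamma_w\Rightarrow\Delta_w$;
- $\vdash\Gamma_w,A\Rightarrow\Delta_w$ for every $A\in F\setminus\Gamma_w$.

Every underivable sequent over $F$ with at most one succedent formula becomes a world when its antecedent is suitably enlarged. So the set $W$ of worlds is nonempty. It has at most $(n+1)2^n$ elements. For $A\in F$, put
$$\ell(A)=\{w:A\in\Gamma_w\},\qquad u(A)=\{w:\ \vdash\Gamma_w\Rightarrow A\}.$$
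Then $\ell(A)\subseteq u(A)$.

**Lemma 3.** *For each world $w$, the following set is $L$-consistent:*
$$\{e_w\}\cup\{\heartsuit e(\ell(A)):\heartsuit A\in\Gamma_w\}\cup\{\neg\heartsuit e(u(C)):\heartsuit C\in\Delta_w\}.\tag{3}$$

*Proof.* Take distinct variables $x_A$ $(A\in F)$ and $y$ that occur in no $e_v$. Put
$$A^-=e(\ell(A))\wedge x_A,\qquad C^+=e(u(C))\vee y.$$
Here $C^+$ is defined only when $\Delta_w=\{\heartsuit C\}$; otherwise ignore all mention of it. These formulas are modal-free and pairwise distinct.

Suppose (3) is inconsistent. By monotonicity, the sequent
$$e_w,\ \{\heartsuit A^-:\heartsuit A\in\Gamma_w\}\ \Rightarrow\ \{\heartsuit C^+:\heartsuit C\in\Delta_w\}\tag{4}$$
is in $L$, so it is derivable in $S$.

Fix a truth assignment $b$ making $e_w$ and all $x_A$ true, and $y$ false. Call a sequent *critical* if

- each antecedent formula is in the antecedent of (4), or is modal-free and true under $b$; and
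- each succedent formula is in the succedent of (4), or is modal-free and false under $b$.

The sequent (4) is critical. Choose a critical sequent with an $S$-derivation of least height. It is not an axiom. Its last inference is not propositional, because the principal formula would be modal-free and some premise would be critical.

So the last inference is a $\sigma$-instance of a shallow rule $(\mathcal G,\mathcal C,\Sigma,\Theta)$. For each variable $p$ of this rule, $\sigma p$ is some $A^-$ or is $C^+$. Let $\tau p$ be $A$ or $C$, respectively. Then $\Sigma\tau\subseteq\Gamma_w$ and $\Theta\tau\subseteq\Delta_w$. Thus $\Gamma_w\Rightarrow\Delta_w$ is the conclusion of a $\tau$-instance of the rule. We show that each premise of this instance has a restriction derivable in $S^1$. This contradicts $\nvdash\Gamma_w\Rightarrow\Delta_w$.

*Contextual premises.* Let $(P\Rightarrow Q)\in\mathcal C$. The corresponding premise of the $\sigma$-instance is not critical. So $b$ falsifies $\sigma p$ for some $p\in P$, or satisfies $\sigma q$ for some $q\in Q$. Under $b$, the formula $A^-$ is true exactly when $w\in\ell(A)$, and $C^+$ is true exactly when $w\in u(C)$.

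In the first case, therefore, $w\notin\ell(\tau p)$, so $\vdash\Gamma_w,\tau p\Rightarrow\Delta_w$. In the second case $w\in u(\tau q)$, so $\vdash\Gamma_w\Rightarrow\tau q$. Either way, left weakening gives a restriction of $\Gamma_w,P\tau\Rightarrow Q\tau,\Delta_w$.

*Global premises.* Let $(P\Rightarrow Q)\in\mathcal G$. The sequent $P\sigma\Rightarrow Q\sigma$ is modal-free and in $L$, so it is a tautology. If $P\sigma$ meets $Q\sigma$, then $P\tau$ meets $Q\tau$, and some restriction of $P\tau\Rightarrow Q\tau$ is an axiom.

Otherwise, let $D=\{C\}$ if $C^+\in Q\sigma$, and $D=\emptyset$ if not. We claim $\vdash P\tau\Rightarrow D$. If this fails, there is a world $v$ with $P\tau\subseteq\Gamma_v$ and $\Delta_v=D$. Take a truth assignment such that

- $e_v$ is true;
- $x_A$ is true exactly when $A^-\in P\sigma$;
- $y$ is true exactly when $C^+\in P\sigma$.

Every member of $P\sigma$ is true, since $A^-\in P\sigma$ implies $v\in\ell(A)$. Each $A^-\in Q\sigma$ is false, because $x_A$ is false. If $C^+\in Q\sigma$, then $y$ is false and $v\notin u(C)$, so $C^+$ is false. This assignment falsifies a tautology, which proves the claim. ∎

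Extend each set (3) to a maximal $L$-consistent set. Lemma 2 gives an $L$-frame on $W$ in which
$$\heartsuit A\in\Gamma_w\implies\ell(A)\in N_\heartsuit(w),\qquad \heartsuit C\in\Delta_w\implies u(C)\notin N_\heartsuit(w).\tag{5}$$
Since $L$ is monotone, each $N_\heartsuit(w)$ is closed under supersets. Put $w\le v$ when $\Gamma_w\subseteq\Gamma_v$, and $[p]=\{w:p\in\Gamma_w\}$. We show by induction on $A\in F$ that
$$\ell(A)\subseteq[A]\subseteq u(A).\tag{6}$$

*Variables and $\bot$.* These cases are immediate, as $\ell(\bot)=\emptyset$.

*Conjunction and disjunction.* The left rules and maximality give $\ell(A\wedge B)\subseteq\ell(A)\cap\ell(B)$ and $\ell(A\vee B)\subseteq\ell(A)\cup\ell(B)$. The right rules give $u(A)\cap u(B)\subseteq u(A\wedge B)$ and $u(A)\cup u(B)\subseteq u(A\vee B)$.

*Implication.* Suppose $A\to B\in\Gamma_w$ and $w\le v\in[A]$. Then $\vdash\Gamma_v\Rightarrow A$. By the left rule, $\nvdash\Gamma_v,B\Rightarrow\Delta_v$, so $v\in\ell(B)\subseteq[B]$.

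If $w\notin u(A\to B)$, then $\nvdash\Gamma_w,A\Rightarrow B$. This sequent extends to a world $v\ge w$ in $\ell(A)\setminus u(B)$. Hence $w\notin[A\to B]$.

*Modalities.* If $\heartsuit A\in\Gamma_w$, then for all $v\ge w$ we have $\ell(A)\in N_\heartsuit(v)$, and so $[A]\in N_\heartsuit(v)$.

If $w\notin u(\heartsuit A)$, there is a world $v\ge w$ with $\Delta_v=\{\heartsuit A\}$. Then $u(A)\notin N_\heartsuit(v)$, so $[A]\notin N_\heartsuit(v)$. Hence $w\notin[\heartsuit A]$.

By (6), any world extending the original sequent refutes it. This proves (b). ∎

### 3.4 Existence of a calculus

For (a), let $S$ contain all shallow rules sound for $L$. It derives only sequents in $L$. Fix a sequent that is not derivable in $S$, with set of subformulas $F$. This time let $W$ be the set of $S$-underivable sequents $(\Gamma_w,\Delta_w)$ over $F$ that are maximal on both sides. Put
$$\ell(A)=\{w:A\in\Gamma_w\}\ \subseteq\ u(A)=\{w:A\notin\Delta_w\}.$$

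We claim that the sets (3) are again consistent. Suppose (3) is inconsistent for $w$. Take distinct variables $p_A$ and $q_C$, and put
$$\Sigma=\{\heartsuit p_A:\heartsuit A\in\Gamma_w\},\qquad\Theta=\{\heartsuit q_C:\heartsuit C\in\Delta_w\},\qquad\tau p_A=A,\quad\tau q_C=C.$$
For a truth assignment $b$ to the variables of $\Sigma\cup\Theta$, let $s_b$ be the sequent
$$\{p_A:b(p_A)=1\}\Rightarrow\{q_C:b(q_C)=0\}.$$
Call $b$ *good* if some member of $W$ extends $s_b\tau$, and let $f(b)$ be such a member. For other $b$, choose $f(b)\in W$ arbitrarily.

Define $b_0$ by making $p_A$ true exactly when $w\in\ell(A)$, and $q_C$ true exactly when $w\in u(C)$. It is good, and we may take $f(b_0)=w$. Put
$$\mathcal G=\{s_b:b\text{ is not good}\},\qquad \mathcal C=\{(\Rightarrow r):b_0(r)=1\}\cup\{(r\Rightarrow):b_0(r)=0\}.$$

Consider the $\tau$-instance of this rule with conclusion $\Gamma_w\Rightarrow\Delta_w$. Its global premises are derivable, since no member of $W$ extends them. Its contextual premises are derivable, since they properly extend $w$. To reach a contradiction, it remains to show that the rule is sound.

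For each $v\in W$, choose a truth assignment $a_v$ satisfying $e_v$. By functional completeness, there is a modal-free substitution $\theta$ with $b(\theta z)=a_{f(b)}(z)$ for every $b$ and every variable $z$ of the formulas $e_v$. Then $b$ satisfies $e(X)\theta$ if and only if $f(b)\in X$.

Since $b$ falsifies $s_b$, every assignment satisfying $\mathcal G$ is good. So $\bigwedge\mathcal G$ tautologically implies
$$p_A\to e(\ell(A))\theta\qquad\text{and}\qquad e(u(C))\theta\to q_C.$$
Also $\bigwedge\mathcal C$ tautologically implies $e_w\theta$.

Now suppose $\mathcal G\sigma\subseteq L$. Apply $\theta$ and then $\sigma$ to the inconsistent set (3). Monotonicity gives $(\bigwedge\mathcal C\wedge\bigwedge\Sigma\to\bigvee\Theta)\sigma\in L$. This formula and the contextual premises propositionally imply the conclusion of any $\sigma$-instance. So the rule is sound, and the claim follows.

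Lemma 2 now gives an $L$-frame satisfying (5). With $|p|=\{w:p\in\Gamma_w\}$, induction gives $\ell(A)\subseteq|A|\subseteq u(A)$ for $A\in F$. The propositional cases use maximality and the propositional rules. The modal case uses (5) and monotonicity. The original sequent is thus refuted on an $L$-frame, so it is not in $L$. ∎

### 3.5 The converse

For (c), let $L_0$ be generated by the members of $L$ of depth at most 1. It is monotone and dual. The formulas $\rho\lambda$ in the proof of Lemma 1 have depth at most 1, so the conclusion of that lemma holds in all $L_0$-algebras. By §3.1, everything derivable in $S^1$ lies in $\mathsf W(L_0)\subseteq L_0$.

Let $A\in L$, and let $G$ be the negation normal form of $\neg A$. Then $G$ is quasi-positive, and $G\leftrightarrow\neg A\in L_0$. By (2), $[G]\le|G|=0$ in every constructive $L$-structure. So $\neg G\in\mathsf W(L)$. By hypothesis $S^1$ derives $\Rightarrow\neg G$, whence $A\in L_0$. Thus $L=L_0$. ∎

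## 4. Proof of Theorem B

**(a)** By (1), under an assignment of open elements a basic formula has constructive value 1 if and only if it has classical value 1. This gives soundness.

For completeness we adapt the McKinsey–Tarski construction of an interior operator from a finite lattice. Write $\vdash$ for provability in the stated system. Suppose $\nvdash A_0$, and let $F$ be the set of subformulas of $A_0$. Take variables $p_A$ for $A\in F$, and put $\tau p_A=A$.

Let $\mathcal B$ be the finite set of basic formulas in these variables whose head is either $\heartsuit p_A$ with $\heartsuit A\in F$, or the disjunction of a set of variables. Put
$$\Pi=\{\beta\in\mathcal B:\ \vdash\beta\tau\}.$$
If $\beta\in\mathcal B\setminus\Pi$, then $\Pi/\beta$ is not a basic $L$-rule. So some assignment in some $L$-algebra gives the value 1 to all of $\Pi$ but not to $\beta$. Taking the product of these algebras, we obtain an $L$-algebra and an assignment $p_A\mapsto a_A$ such that, for all $\beta\in\mathcal B$,
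$$|\beta|=1\iff\ \vdash\beta\tau.\tag{7}$$

For $\Gamma\subseteq F$, put $a_\Gamma=\bigwedge_{A\in\Gamma}a_A$, and define
$$Ix=\bigvee\{a_\Gamma:a_\Gamma\le x\}.$$
The finitely many elements $a_\Gamma$ include 1 and are closed under meets. So $I$ is an interior operator, and each $a_A$ is open.

Set $[p]=a_p$ for $p\in F$, and $[p]=0$ otherwise. We show by induction that $[A]=a_A$ for $A\in F$. For $\bot$, $\wedge$ and $\vee$ this follows directly from (7). For the other two cases, (7) gives
$$a_\Gamma\le\neg a_A\vee a_B\iff\ \vdash\textstyle\bigwedge\Gamma\wedge A\to B\iff a_\Gamma\le a_{A\to B},$$
$$a_\Gamma\le m_\heartsuit a_A\iff\ \vdash\textstyle\bigwedge\Gamma\to\heartsuit A\iff a_\Gamma\le a_{\heartsuit A}.$$
Hence $I(\neg a_A\vee a_B)=a_{A\to B}$ and $Im_\heartsuit a_A=a_{\heartsuit A}$. Finally $a_{A_0}\ne1$ by (7), so $A_0\notin\mathsf W(L)$.

**(b)** If $G\to h\in L$, then $[G]\le|G|\le|h|$ by (2). So $[G]\le I|h|=[h]$ by (1). Necessitation is sound because $m_\Box1=1$.

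For completeness, by (a) it suffices to derive each basic $L$-rule $\Pi/(\bigwedge P\to h)$. Rewrite each premise in the intuitionistically equivalent form $p_1\to(\dots\to(p_r\to h'))$. Their conjunction $\pi$ is quasi-positive. By the deduction theorem for normal modal logics, for some $m$,
$$\pi\wedge\Box\pi\wedge\dots\wedge\Box^m\pi\wedge\textstyle\bigwedge P\to h\ \in L.$$
This is one of the stated axioms. Together with necessitation, it derives every instance of the rule. ∎

## 5. Proof of Theorem C(a)

We construct formulas $\gamma_k\in\mathsf W(L)$ and finite algebras $\mathfrak A_k$ refuting them. For large $k$, every $n$-generated subalgebra of $\mathfrak A_k$ will embed in the algebra of a constructive S5-model. This general strategy is familiar from Monk's non-finite-axiomatizability proofs in algebraic logic.

### The formulas

For $k\ge2$, take variables $f,c,b_1,\dots,b_k$, and put
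$$\beta_k=\Box\neg b_k\wedge\Diamond(b_1\vee\dots\vee b_k),\qquad \beta_i=\Box\neg b_i\wedge\Diamond(f\to\beta_{i+1})\quad(1\le i<k),$$
$$\gamma_k=\ \Box f\wedge\Diamond\Box f\wedge\Box(c\vee\beta_1)\to\Box c.$$

**Lemma 4.** $\gamma_k\in\mathsf W(L)$.

*Proof.* The antecedent is quasi-positive. By Theorem B(b) and the Kripke completeness of K4 and K5, it suffices to prove classical validity on transitive frames and on Euclidean frames.

Suppose $\gamma_k$ fails at $w$. Then some successor $v_1$ of $w$ satisfies $\beta_1$. Let $X$ consist of $v_1$ and all points reachable from it. We claim that $R$ is transitive on $X$ and that $f$ holds throughout $X$.

In a transitive frame this follows from $w\models\Box f$. In a Euclidean frame, $R$ is universal on $X$, and $X$ contains all successors of $w$. The claim then follows from $w\models\Diamond\Box f$.

We obtain a path $v_1Rv_2R\cdots Rv_kRz$ with $v_i\models\beta_i$ for all $i$, and $z\models b_j$ for some $j$. Transitivity gives $v_jRz$, contradicting $v_j\models\Box\neg b_j$. ∎

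### The algebras

Let $Y_s=\{s_1,\dots,s_k\}$, $Y_t=\{t_1,\dots,t_k\}$ and $Y_z=\{z_1,\dots,z_k\}$. Order
$$Y=\{o\}\cup Y_s\cup Y_t\cup Y_z$$
so that the only strict inequalities are $s_i<t_i$. Let $\mathfrak A_k$ be the Heyting algebra of upsets of $Y$, with the following operations:

- $o\in\Box U$ if and only if $Y\setminus Y_s\subseteq U$;
- $t_i\in\Box U$ if and only if $Y\setminus\{z_i\}\subseteq U$;
- a point of $Y_s\cup Y_z$ is in $\Box U$ if and only if $U=Y$;
- $\Diamond U=U\cup\{t_i:\ U\cap Y_s\ne\emptyset\text{ or }Y_z\setminus\{z_i\}\subseteq U\}$.

Both operations send upsets to upsets. Every permutation of the indices induces an automorphism.

**Lemma 5.** *$\mathfrak A_k$ refutes $\gamma_k$.*

*Proof.* Assign $f=Y\setminus Y_s$, $c=Y\setminus\{s_1,t_1\}$ and $b_i=\{z_i\}$. Then $\neg b_i=Y\setminus\{z_i\}$, so $\Box\neg b_i=\{t_i\}$. Since $Y_t\subseteq\Diamond Y_z$, we get $\beta_k=\{t_k\}$.

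If $\beta_{i+1}=\{t_{i+1}\}$, then $f\to\beta_{i+1}$ contains $s_{i+1}$, and so $\beta_i=\{t_i\}$. Thus $c\vee\beta_1=Y\setminus\{s_1\}$. The point $o$ lies in $\Box f$, in $\Diamond\Box f$ and in $\Box(c\vee\beta_1)$, but not in $\Box c$. ∎

Call an upset *invariant* if it is fixed by the automorphism exchanging the indices 1 and 2. The invariant upsets form a subalgebra of $\mathfrak A_k$.

**Lemma 6.** *This subalgebra embeds in the algebra of upsets of a constructive Kripke model whose modal relation is an equivalence relation.*

*Proof.* Let $\mathcal F$ consist of the sets
$$\{o\},\quad\{s_i\},\quad\{z_i\},\quad\{o\}\cup Y_z,\quad Y_s\cup Y_z,$$
$$C_{ij}=Y_s\cup\{t_i,z_j\}\ \ (i\ne j),\qquad E=\{o,z_1\}\cup Y_t.$$
The worlds are the pairs $(y,C)$ with $y\in C\in\mathcal F$. Put $(y,C)\le(y',C')$ when $y\le y'$, and $(y,C)R(y',C')$ when $C=C'$.

Since $\mathcal F$ covers $Y$, the map $U\mapsto\widehat U=\{(y,C):y\in U\}$ is an isomorphism between the two Heyting algebras of upsets. Let $\mathcal F_y$ consist of the members of $\mathcal F$ that contain a point $\ge y$. By the constructive truth clauses,

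- $(y,C)\in\Box\widehat U$ if and only if $\bigcup\mathcal F_y\subseteq U$;
- $(y,C)\in\Diamond\widehat U$ if and only if every member of $\mathcal F_y$ meets $U$.

We check that, for invariant $U$, these conditions agree with the operations of $\mathfrak A_k$.

*Box.* The upset generated by $\bigcup\mathcal F_y$ is $Y\setminus Y_s$ for $y=o$. It is $Y$ for $y\in Y_s\cup Y_z$, and it is $Y\setminus\{z_i\}$ for $y=t_i$ with $i\ne1$. These match the definition. For $y=t_1$ it is $Y$. This also matches, because an invariant upset containing $Y\setminus\{z_1\}$ contains $z_2$, and hence $z_1$.

*Diamond.* If $y\in U$, both conditions hold. If $y\notin U$ and $y\notin Y_t$, both fail, since $\{y\}\in\mathcal F_y$.

Finally, let $y=t_i\notin U$. Then $\mathcal F_y$ consists of $E$ and the sets $C_{ij}$ with $j\ne i$. All these $C_{ij}$ meet $U$ exactly when $U$ meets $Y_s$ or contains $Y_z\setminus\{z_i\}$. In the first case $U$ meets $Y_t$, being an upset. In the second case $z_1\in U$, using invariance if $i=1$. In both cases $E$ meets $U$, so $E$ imposes no further condition. ∎

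### Conclusion

Suppose $\mathsf W(L)$ has an axiomatization in which each axiom and each rule uses at most $n$ variables. Take $k>8^n$.

Given $n$ upsets of $Y$, record for each index $i$ which of them contain $s_i$, which contain $t_i$, and which contain $z_i$. There are at most $8^n$ patterns, so two indices have the same pattern. After applying an automorphism, we may assume that all $n$ upsets are invariant.

The model of Lemma 6 is a constructive $L$-model, since $L\subseteq\mathrm{S5}$. In it the axioms have value 1 and the rules preserve the value 1. By the embedding, the same holds for the given assignment in $\mathfrak A_k$.

The assignment was arbitrary. So all the axioms and rules, and hence their substitution instances, are valid in $\mathfrak A_k$. Thus $\mathfrak A_k$ validates $\mathsf W(L)$, contradicting Lemmas 4 and 5. ∎

This does not conflict with the finite axiomatization of constructive S4 in [1]. That logic contains $\Box p\to\Box\Box p$, which is not even in $\mathsf W(\mathrm{S5})$. For a countermodel, take $R$-classes $\{w_1,w_2\}$ and $\{w_3,w_4\}$, the single strict inequality $w_2<w_3$, and $[p]=\{w_1,w_2,w_3\}$. The formula fails at $w_1$.

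## 6. Proof of Theorem C(b)

All the modal axioms have the form $G\to h$, so by Theorem B(b) their soundness follows from classical validity. Only the scheme involving $\heartsuit(q\vee\Box p)$ needs comment. Suppose its antecedent holds at a point $w$ of a symmetric frame. If $p$ holds at $w$, so does $\heartsuit q$. If not, $\Box p$ fails at every successor of $w$, so $\heartsuit(q\vee\Box p)$ gives $\heartsuit q$.

For completeness, work in any of the three systems. A *theory* contains the theorems and is closed under modus ponens. It is *prime* if it omits $\bot$ and contains a disjunct of each of its disjunctions. For prime theories, write $\Gamma\sim\Delta$ if, for all $A$, $\Box A\in\Gamma$ implies $A\in\Delta$ and $\Box A\in\Delta$ implies $A\in\Gamma$.

**Lemma 7.** *Let $\Gamma$ be prime, and suppose $\heartsuit(C\vee\Box B)\notin\Gamma$ for all $B\notin\Gamma$. If $\heartsuit=\Box$, there is a prime $\Delta\sim\Gamma$ omitting $C$. If $\heartsuit=\Diamond$, then for each $\Diamond A\in\Gamma$ there is such a $\Delta$ containing $A$.*

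*Proof.* Take $A=\top$ when $\heartsuit=\Box$. We need a prime theory that contains $A$ and all $D$ with $\Box D\in\Gamma$, and omits $C$ and all $\Box B$ with $B\notin\Gamma$.

These formulas $D$ are closed under finite conjunctions, and these formulas $B$ under finite disjunctions. If there is no such theory, the prime extension lemma and monotonicity of $\Box$ give
$$\vdash D\wedge A\to C\vee\Box B$$
for some $\Box D\in\Gamma$ and $B\notin\Gamma$. The axioms and rules of WK then give $\heartsuit(C\vee\Box B)\in\Gamma$, a contradiction. ∎

The hypothesis of the lemma holds in two situations.

1. $\Gamma$ is any prime theory, $\heartsuit=\Diamond$ and $C=\bot$. This follows from $\Diamond\Box p\to p$.
2. $\Gamma$ is maximal among the theories omitting $\heartsuit C$. Such a theory is prime, and $B\notin\Gamma$ implies $B\to\heartsuit C\in\Gamma$. So the second axiom scheme applies.

Build a model with two kinds of worlds. Each prime theory $\Gamma$ is a world, with label $\Gamma$. Each pair $(\Gamma,C)$, where $\Gamma$ is maximal among the theories omitting $\Diamond C$, is also a world with label $\Gamma$.

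Preorder the worlds by inclusion of labels, and let $p$ hold where it belongs to the label. Let $R$ be the symmetric relation that links

- $\Gamma$ and $\Delta$, when $\Gamma\sim\Delta$;
- $(\Gamma,C)$ and $\Delta$, when $\Gamma\sim\Delta$ and $C\notin\Delta$.

For KTB, also add a loop at each $(\Gamma,C)$. In that system the T-axioms give $\Gamma\sim\Gamma$ for every prime $\Gamma$, so $R$ is reflexive. They also give $C\notin\Gamma$ for each world $(\Gamma,C)$.

Related worlds have $\sim$-related labels. By Lemma 7, a world whose label contains $\Diamond A$ has a successor whose label contains $A$. In particular, $R$ is serial when $\Diamond\top$ is an axiom.

We show by induction that a formula holds at a world exactly when it belongs to the label. The propositional cases are standard. The preceding paragraph shows that modal formulas in the label hold. If a label omits $\heartsuit C$, extend it to a maximal theory $\Gamma$ omitting $\heartsuit C$.

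- If $\heartsuit=\Box$, Lemma 7 gives the world $\Gamma$ a successor whose label omits $C$.
- If $\heartsuit=\Diamond$, the labels of all successors of $(\Gamma,C)$ omit $C$.

In either case $\heartsuit C$ fails at the original world. Every non-theorem is omitted by some prime theory, so completeness follows. ∎

## 7. Further consequences and sharpness

### Two questions from [4]

Dalmonte conjectured that the counterparts of MC and its extensions have a relational semantics with non-normal worlds. In a finite frame for MC, each $N_\Box(w)$ is either empty or the family of supersets of one set $R(w)$. These are exactly the finite relational frames with non-normal worlds. So Theorem A(b) proves the conjecture.

He also asked about complexity. All fourteen counterparts are PSPACE-complete. Indeed, a smallest derivation in $S^1$ repeats no sequent on a branch. Reading upwards, the modal depth never increases. It decreases at each global premise, and the antecedent shrinks only at such premises. So branches have length at most $(n+1)^3$. For these calculi, each inference has at most two premises and can be guessed and checked in polynomial time. This gives an alternating polynomial-time algorithm. The modal-free fragment is intuitionistic logic, which is PSPACE-hard [13].

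### Monotonicity cannot be dropped from Theorem A

Let $\Lambda=\{\Box\}$, and let $L$ be generated by $\Box p\wedge\Box q\to\Box(p\vee q)$. By (1), this formula is in $\mathsf W(L)$. However, if the rules of a shallow calculus $S$ are sound for $L$, then $S^1$ does not derive $\Box p,\Box q\Rightarrow\Box(p\vee q)$.

Suppose it does. Put $F=\{p,q,p\vee q\}$. Take a derivation of least height of a sequent $\Gamma,\Box p,\Box q\Rightarrow\Delta$ with $\Gamma\subseteq F$ and $\Delta\subseteq\{\Box(p\vee q)\}$. By minimality, it ends with a shallow rule, and each restricted contextual premise has a member of $F$ as its succedent.

Consider the $L$-frame on $W=\{0,1,2,3\}$ with $N_\Box(w)=\{\{0,1\},\{0,2\},\{0,1,2\}\}$ for all $w$. Give a variable of the rule the value $\{0,1\}$, $\{0,2\}$ or $W$, according as it is instantiated by $p$, $q$ or $p\vee q$.

Every tautological single-succedent sequent over $F$ is a weakening of $A\Rightarrow A$ or of $A\Rightarrow p\vee q$. So $\mathcal G$ is true everywhere. All members of $\mathcal C$ and $\Sigma$ are true at 0, and no member of $\Theta$ is. This contradicts Lemma 1.

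### The logic E

Let E be the least dual logic. Dalmonte expected its counterpart to have a very weak duality, like the system IE₁ of [7]. In fact, **$\mathsf W(\mathrm E)$ is intuitionistic logic with replacement, $\neg(\Box\top\wedge\Diamond\bot)$ and $\neg(\Box\bot\wedge\Diamond\top)$.** Soundness is immediate.

This system has the disjunction property. To see this, add a new top element to its Lindenbaum algebra, and let both modal operations treat the new top as they treat the old one. The resulting algebra validates the system. Its top is join-irreducible, and identifying the two tops is a homomorphism. So a provable disjunction has a provable disjunct.

For completeness, take worlds $(\Gamma,i)$ with $\Gamma$ prime and $i\in\{0,1\}$, preordered by inclusion of theories. Let $\widetilde A$ be the set of worlds whose theory contains $A$. Put
$$N_\Box(\Gamma,0)=\{\widetilde A:\Box A\in\Gamma\},\qquad N_\Box(\Gamma,1)=\mathcal P(W)\setminus\{W\setminus\widetilde B:\Diamond B\in\Gamma\},$$
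and define $N_\Diamond$ by duality.

If $\widetilde A=W\setminus\widetilde B$, then $A\vee B$ and $\neg(A\wedge B)$ are provable. So one of $A,B$ is equivalent to $\top$ and the other to $\bot$. The two axioms therefore give $N_\Box(\Gamma,0)\subseteq N_\Box(\Gamma,1)$.

It follows that if $\heartsuit A\in\Gamma$, then $\widetilde A\in N_\heartsuit(\Gamma,i)$ for both $i$. If $\heartsuit A\notin\Gamma$, replacement shows that this fails for $i=0$ when $\heartsuit=\Box$, and for $i=1$ when $\heartsuit=\Diamond$. With $[p]=\widetilde p$, induction gives $[A]=\widetilde A$ for all $A$, which proves completeness.
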